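\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\E{\mathbb E}\def\P{\mathbb P}
\def\d{{\rm d}}\def\pp{\partial}\def\vv{\varepsilon}\def\DD{\Delta}
\def\<{\langle}\def\>{\rangle}\def\ZZ{\mathscr Z^\alpha}\def\LL{\mathscr L}
\def\sgn{{\rm sgn}}

\title{\bf Scaling Limits and Critical Exponents for Stochastic Porous Media
Equations with Reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The large-scale behaviour is determined for stochastic generalized porous media
equations on $\R^d$ with additive noise and reflection at zero. The nonlinearity
grows like $s^r$ for some $r>0$, and may have jumps and flat pieces on a bounded
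interval. For static noise in dimensions $d\le3$, and for Wiener noise in
dimension one, the rescaled solution converges to a self-similar field that
depends only on the leading term of the nonlinearity. This gives the exact
critical exponents. For the cubic model of self-organized criticality with static
noise, the dynamical exponent is $(d+2)/3$. In higher dimensions there is no
power-law growth, whatever the strength of the noise. The same results hold
without reflection.
\end{abstract}
\noindent AMS subject classification: 60H15, 60F17, 35K65, 82C27.\\
\noindent Keywords: Stochastic porous media equation, reflection, self-organized
criticality, scaling limit, universality.

\section{Introduction}

Let $\Psi:\R\to\R$ be non-decreasing with $\Psi(0)=0$, and let $s_0\ge0$ be such
that $\Psi$ is $C^2$ with $\Psi'>0$ on $\{|s|>s_0\}$. Nothing more is required on
$[-s_0,s_0]$. We write $w\in\Psi(s)$ for $\Psi(s-)\le w\le\Psi(s+)$. Let
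$(W_t)_{t\ge0}$ be a continuous process of tempered distributions on $\R^d$ with
$W_0=0$. This paper concerns the behaviour at large times and distances of
\begin{equation}\label{eq}
\d X_t=\DD\Psi(X_t)\,\d t+\d W_t+\d\eta_t,\qquad X_t\ge0,\quad X_0=0,
\end{equation}
where the increasing term $\eta$ keeps $X$ non-negative. If $\eta$ and the
constraint are dropped, we speak of the \emph{free} equation.

For linear $\Psi$ and space-time white noise, \eqref{eq} is the equation of
Nualart and Pardoux \cite{NP}. The nonlinear equation was introduced by R\"ockner,
Wang and Zhang \cite{RWZ}. They constructed a solution on a space of finite
measure, for polynomial-type $\Psi$ and function-valued noise. Uniqueness for such
noise was later obtained by entropy and kinetic methods, see \cite{LT,LZ}. For the
free equation, see \cite{RRW} for the $H^{-1}$ theory, \cite{OW} for regularity in
the uniformly parabolic case with white noise, and \cite{BGN} for a derivation from
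weakly driven sandpiles.

Equation \eqref{eq} was proposed in \cite{RWZ} as a version with non-negative
energy of D\'iaz-Guilera's model of self-organized criticality \cite{DG}. The cases
singled out there include the cubic nonlinearity, fast diffusion and threshold
nonlinearities. The purpose of these models is to produce scale invariance without
tuning: at time $t$ the energy should be correlated over distances $t^{1/z}$ and
have size $t^{\chi/z}$. Two noises are used in physics, one constant in time and
one white in time \cite{DG2,CD}, and the predictions do not agree. Y.-C. Zhang's
scaling theory \cite{Z} gives $z=(d+2)/3$. For the cubic equation with static
noise, the one-loop renormalization group gives $z=2-(4-d)/9$ \cite{CD}, and
\cite{DG} raises the possibility of a phase transition above $d=4$. For white noise
on the line and $\Psi(s)\sim|s|^{r-1}s$, Bernard, Fedorenko, Le Doussal and Rosso
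\cite{BFLR} conjecture that $\chi=1/(r+1)$ and $z=(r+3)/(r+1)$ are exact. All these
predictions concern models without reflection. The closest rigorous scaling limit
with reflection is due to Bou-Rabee and Panagiotis \cite{BP}. They treat the
odometer of the divisible sandpile, a lattice analogue of \eqref{eq} with static
noise and \emph{linear} $\Psi$. We obtain the scaling limit of the nonlinear
equation for both noises, with and without reflection.

We solve \eqref{eq} path by path, and encode the noise by the solution $Z$ of
$(\pp_t-\DD)Z=\pp_tW$ that vanishes for $t\le0$. Let $B_R$ be the open ball of
radius $R$ in $\R^d$, let $Q_\rho=(-\rho^2,0)\times B_\rho$, and let
$\<x\>=(1+|x|^2)^{1/2}$. H\"older norms $C^\alpha$ include the supremum norm and
refer to the distance $|t-t'|^{1/2}+|x-x'|$.

\begin{defn}
For $\alpha\in(0,1)$, $\ZZ$ is the space of functions $Z$ on $\R^{1+d}$ that
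vanish for $t\le0$ and satisfy
$$\|Z\|_n:=\sup_{R\ge1}R^{-1/n}\|Z\|_{C^\alpha((-\infty,n]\times B_R)}<\infty,
\qquad n\in\mathbb N.$$
A subset is \emph{bounded} if each $\|\cdot\|_n$ is bounded on it. We call $Z$
\emph{static} if $(\pp_t-\DD)Z$ does not depend on $t$ for $t>0$. A function $X$
has \emph{slow growth} if $X/\<x\>^\kappa$ is bounded on $\{t\le T\}$ for all
$T,\kappa>0$.
\end{defn}

\begin{defn}
Let $Z\in\ZZ$. Let $X$ have slow growth and let $w\in\Psi(X)$ a.e., both functions
being measurable and zero for $t\le0$. Suppose that
$\hat X:=\sgn(X)(|X|-s_0)^+$ is continuous, and put
$$\eta:=\pp_t(X-Z)-\DD(w-Z)\in\mathscr D'(\R^{1+d}).$$
We call $X$ a \emph{reflected solution} if $X\ge0$, $\eta$ is a non-negative
measure, and $\int\hat X\,\d\eta=0$. We call $X$ a \emph{free solution} if
$\eta=0$.
\end{defn}

For $s_0=0$ we have $\hat X=X$, and this is the usual reflection problem. For
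$s_0>0$ energy may be injected anywhere in $\{X\le s_0\}$, and the scaling limit
below holds for every such solution. For reflected solutions $\Psi$ need only be
given on $[0,\infty)$. It is then extended to $s<0$ by the function $\Psi_*$ in the
first of the following assumptions.

\begin{enumerate}
\item[{\bf(A1)}] There are $c,r>0$ such that $\Psi'(s)\sim cr|s|^{r-1}$ and
$\Psi''(s)=O(|s|^{r-2})$ as $|s|\to\infty$. We put $\Psi_*(s)=c|s|^{r-1}s$.
\end{enumerate}
Let $H\in\{\frac12,1\}$. If $H=\frac12$, let $W^*$ be the cylindrical Wiener
process on $L^2(\R^d)$. If $H=1$, let $W^*_t$ be $t$ times spatial white noise. For
$d<4H$ put
\begin{equation}\label{exp}
\chi=\frac{4H-d}{2+2H(r-1)},\qquad z=\frac{4+d(r-1)}{2+2H(r-1)}.
\end{equation}
These positive numbers solve $z+(r-1)\chi=2$ and $\chi=Hz-d/2$.
\begin{enumerate}
\item[{\bf(A2)}] With $q=2$, for all $m\ge1$ and all Schwartz functions $f$,
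\begin{equation}\label{mom}
\|W_t(f)-W_s(f)\|_{L^m(\P)}\le C_m|t-s|^H\|f\|_{L^q},\qquad s,t\ge0.
\end{equation}
Moreover, $W^N_t(f):=N^{-\chi-d}W_{N^zt}(f(\cdot/N))$ converges to $W^*_t(f)$ in
finite-dimensional distributions as $N\to\infty$.
\end{enumerate}

The main result is as follows. In parts (3) and (4), $X$ is any choice of solution
for which $\hat X$ is measurable in $\omega$.

\begin{thm}\label{main}
Assume {\bf(A1)}.
\begin{enumerate}
\item[$(1)$] For every $Z\in\ZZ$ there exist a reflected solution and a free
solution. If $s_0=0$ and $\Psi$ is continuous, the free solution is unique, and so
is the reflected solution when $Z$ is static.
\item[$(2)$] Let $d<4H$. For $(\Psi,W)=(\Psi_*,W^*)$ there is almost surely exactly
one reflected solution $X^*$. It is stationary and mixing in $x$, and
$N^{-\chi}X^*(N^zt,Nx)$ has the law of $X^*$ for every $N>0$. For each $t>0$,
$X^*(t,\cdot)$ is almost surely non-constant.
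\item[$(3)$] Let $d<4H$ and assume {\bf(A2)}. For every reflected solution $X$,
$$N^{-\chi}\hat X(N^zt,Nx)\ \longrightarrow\ X^*(t,x),\qquad N\to\infty,$$
in law for the topology of locally uniform convergence. Moreover, as $t\to\infty$,
\begin{equation}\label{FV}
\begin{split}
\E|\hat X(t,0)|^m&\sim a_m\,t^{m\chi/z},\\
{\rm Cov}\big(\hat X(t,0),\hat X(t,t^{1/z}y)\big)&=\big(F(y)+o(1)\big)\,t^{2\chi/z},
\end{split}
\end{equation}
where $a_m\in(0,\infty)$ for $m\ge1$, and $F$ is continuous with $F(0)>0$ and
$F(y)\to0$ as $|y|\to\infty$.
\item[$(4)$] Let $d\ge4H$, and let \eqref{mom} hold for every $q\in(1,2]$. Then
every reflected solution satisfies $\E|\hat X(t,0)|^m=O(t^\kappa)$ as
$t\to\infty$, for all $m\ge1$ and $\kappa>0$.
\end{enumerate}
Parts $(2)$--$(4)$ remain true with ``free'' in place of ``reflected''.
\end{thm}

The values \eqref{exp} are those given by dimensional analysis of the pure power
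equation. The theorem says that this scale-invariant equation has a unique
solution, needs no renormalization, and attracts every model satisfying {\bf(A1)}
and {\bf(A2)}. No parameter is assumed small or is tuned with $N$. The theorem does
not cover the bounded Heaviside nonlinearity, which would correspond to $r=0$, and
uniqueness is not claimed for $s_0>0$.

\paragraph{Example 1.1.} Let $\varphi$ be bounded and compactly supported with
$\int\varphi=1$, and let $W_t(x)=\sum_{j\in\Z^d}\beta_j(t)\varphi(x-j)$. Suppose
that either the $\beta_j$ are independent Brownian motions ($H=\frac12$), or
$\beta_j(t)=t\zeta_j$ ($H=1$), where the $\zeta_j$ are i.i.d.\ and centred, with
variance one and all moments finite. Then {\bf(A2)} holds when $d<4H$, and
\eqref{mom} holds for all $q\in(1,2]$ in every dimension. Any other noise strength
is reduced to this one by rescaling $X$ and $\Psi$.
\begin{enumerate}
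\item[(i)] Let $\Psi(s)=Ds+\lambda_2s^2+\lambda_3s^3$ be increasing, with
$\lambda_3>0$. For static noise and $d\le3$,
$$z=\frac{d+2}3,\qquad\chi=\frac{4-d}6,$$
with or without reflection. So the cubic equation has exactly the exponent of
\cite{Z}, and the one-loop value in \cite{CD} fails already at first order in
$4-d$. For $d\ge4$ there is no phase with power-law growth.
\item[(ii)] For Wiener noise, $d=1$ and any $\Psi$ satisfying {\bf(A1)}, including
fast diffusion, $\chi=1/(r+1)$ and $z=(r+3)/(r+1)$. These are the values
conjectured in \cite{BFLR}, and reflection does not change them.
\item[(iii)] For the threshold nonlinearity $\Psi(s)=s1_{\{s>s_0\}}$, $s\ge0$, the
reflected model has $z=2$ and the threshold disappears in the limit. The limit is
the Nualart--Pardoux equation on the line for Wiener noise, and the linear obstacle
problem driven by spatial white noise for static noise and $d\le3$.
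\end{enumerate}

\begin{proof}
Let $f_j=\int f\varphi(\cdot-j)$. Then
$\|(f_j)\|_{\ell^2}\le\|(f_j)\|_{\ell^q}\le C\|f\|_{L^q}$, so \eqref{mom} follows
from the Marcinkiewicz--Zygmund inequality. The process $N^{-Hz}\beta_j(N^z\cdot)$
has the law of $\beta_j$, so the convergence in {\bf(A2)} follows from Lindeberg's
theorem. The rest is Theorem \ref{main} and \eqref{exp}.
\end{proof}

Reflection destroys the $H^{-1}$ monotonicity of the free equation, and the limiting
noise is too rough for energy or entropy inequalities. We use two substitutes. In
Section 2, the constant levels of De Giorgi's method are replaced by an ordered
family of nearly constant solutions driven by the same noise. The noise then cancels
from the iteration, and we obtain bounds that are uniform under rescaling. In
Section 3, which proves Theorem \ref{main}, the main step is uniqueness of the
reflected limit. For white noise we show that a difference between two solutions
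cannot be created at the contact set, because at many scales the noise has a fixed
chance of destroying it.

\section{Preparations}

We first prove a Kato inequality and a comparison theorem, then the continuity and
growth estimates, and finally bounds for $Z$. Since $\ZZ$ grows as $\alpha$
decreases, we always take $\alpha<\min\{\frac12,\frac1r\}$. Differential
inequalities are meant in distributions. By {\bf(A1)}, for every $b>s_0$ there is
$\Lambda$ such that, for $|s|\ge b$,
\begin{equation}\label{sym}
\Lambda^{-1}|s|^{r-1}\le\Psi'(s)\le\Lambda|s|^{r-1},\quad
|\Psi''(s)|\le\Lambda|s|^{r-2},\quad|\Psi(s)|\le\Lambda|s|^r.
\end{equation}

\subsection{Kato's inequality and a comparison theorem}

The first lemma is a local form of the duality method for degenerate diffusions,
cf.\ \cite{ACP}.

\begin{lem}\label{kato}
Let $O\subset\R^{1+d}$ be open, let $u,v\in L^\infty_{loc}(O)$ satisfy
$\sgn\,u=\sgn\,v$ a.e., and let $\mu\ge0$ be a Radon measure on $O$. If
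$\pp_tu\le\DD v+\mu$, then $\pp_tu^+\le\DD v^++\mu$.
\end{lem}

\begin{proof}
Fix $0\le\phi\in C_c^\infty(O)$. Let $g=(u+v)1_{{\rm supp}\,\phi}$. Put $a=u/g$
where $g\ne0$ and $a=\frac12$ elsewhere, so that $0<a<1$ a.e. Truncation and
mollification give smooth $a_\delta$ with values in $[\delta,1-\delta]$ and
$\|g(a-a_\delta)\|_{L^2}=o(\delta)$. Let $\LL=a_\delta\pp_t+(1-a_\delta)\DD$.

Take a cylinder containing the support of $\phi$ in its interior. For $\sigma>0$
let $f\in W^{2,1}_{d+3}$ solve
$$\LL f-\frac{|\LL\phi|}{\phi+\sigma}f=1_{\{g>0\}}\big(\LL\phi-|\LL\phi|\big)$$
with zero terminal and lateral data \cite[Ch.\ IV, \S9]{LSU}. The function
$\phi+\sigma$ solves the same equation without the indicator. Hence
$0\le f\le\phi+\sigma$ by the maximum principle. The equation then gives
\begin{equation}\label{dual}
|\LL f|\le2|\LL\phi|,\qquad g\LL f\le g^+\LL\phi.
\end{equation}
Letting $\sigma\to0$ along a subsequence, we obtain $f\in W^{2,1}_{d+3}$ satisfying
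\eqref{dual} and $0\le f\le\phi$. As $f$ has compact support,
$\int\pp_tf\,\DD f=0$. Therefore
$$\delta\int\big(|\pp_tf|^2+|\DD f|^2\big)
\le\int\frac{(\LL f)^2}{a_\delta(1-a_\delta)}\le\frac{C_\phi}\delta.$$
Testing the hypothesis with $f$ yields
\begin{align*}
-\int\phi\,\d\mu&\le\int(u\,\pp_tf+v\DD f)
=\int g\LL f+\int g(a-a_\delta)(\pp_tf-\DD f)\\
&\le\int g^+\LL\phi+o(1).
\end{align*}
As $\delta\to0$, the last expression tends to $\int(u^+\pp_t\phi+v^+\DD\phi)$.
\end{proof}

\begin{thm}\label{comp}
Assume {\bf(A1)}, with $s_0=0$ and $\Psi$ continuous. Let $X,\tilde X$ be
continuous functions of slow growth, with $X\le\tilde X$ for $t\le0$. If
$u=(X-\tilde X)^+$ and $v=(\Psi(X)-\Psi(\tilde X))^+$ satisfy $\pp_tu\le\DD v$ on
$\{t<T\}$, then $X\le\tilde X$ for $t\le T$.
\end{thm}

\begin{proof}
The function $D=\int_0^tv\,\d s$ satisfies $\DD D(t)\ge u(t)$ for $0\le t\le T$.
Fix $\vv>0$. By continuity of $\Psi$, \eqref{sym} and slow growth,
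$v\le\vv/2+C_\vv\<x\>u$. For $\delta>0$, the function $D-\vv t-\delta\<x\>$ attains
its maximum over $[0,T]\times\R^d$. At a maximum point with $t>0$ we would have
$v\ge\vv$ and $u\le\delta\DD\<x\>\le\delta d/\<x\>$. This is impossible for small
$\delta$. Hence $D\le\vv t+\delta\<x\>$. Letting $\delta\to0$ and then $\vv\to0$
gives $v=0$.
\end{proof}

\subsection{De Giorgi estimates with noisy levels}

Consider \emph{data} $(\psi,A,B)$, where $\psi$ is non-decreasing and $A,B$ are
continuous on an open subset of $\R^{1+d}$. For locally bounded $X$ and
$w\in\psi(X)$ put $\eta=\pp_t(X-A)-\DD(w-B)$. We call $X$ a \emph{supersolution} if
$\eta\ge0$. We call it a \emph{subsolution above $b$} if $X\vee b$ is continuous
and $\eta\le0$ on the open set $\{X>b\}$. A reflected or free solution has both
properties, for the data $(\Psi,Z,Z)$ and every $b>s_0$. In the free case so does
$-X$, for the data $(-\Psi(-\,\cdot),-Z,-Z)$.

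Data on $Q_2$ are called \emph{$\vv$-flat} if $\psi$ is $C^2$ on $[-4,4]$ and
$$\psi(0)=0,\quad\psi'(0)=1,\quad\sup_{[-4,4]}|\psi''|\le\vv,\quad
\|A\|_{C^\alpha(Q_2)}+\|B\|_{C^\alpha(Q_2)}\le\vv.$$
The next lemma provides our levels. Replacing constants by special solutions is
familiar from adapted entropies for conservation laws \cite{AP}.

\begin{lem}\label{levels}
There are $\vv_0\le\frac18$ and $C_0\le1/(2\vv_0)$, depending only on $d,\alpha$,
with the following property. For $\vv$-flat data with $\vv\le\vv_0$, there are
continuous functions $Y^k$ on $Q_2$, $|k|\le3$, such that
$$\pp_t(Y^k-A)=\DD(\psi(Y^k)-B),\quad|Y^k-k|\le C_0\vv,\quad
Y^k-Y^l\ge\tfrac12(k-l)\ \text{ for }k>l.$$
Moreover,
\begin{equation}\label{K}
\pp_t(X-Y^k)^\pm\le\DD(w-\psi(Y^k))^\pm\quad\text{in }Q_2
\end{equation}
holds with the upper sign for subsolutions above $-4$, and with the lower sign for
supersolutions.
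\end{lem}

\begin{proof}
Let $\mathscr B$ be the space of $C^\alpha$ functions on $(-\infty,0]\times\R^d$
that vanish for $t\le-5$. Extend $A,B$ to elements of $\mathscr B$ of norm at most
$C\vv$. By the Schauder estimate, $\mathscr R=\DD(\pp_t-\DD)^{-1}$ is bounded on
$\mathscr B$. Put $F(k,y)=\psi(k+y)-\psi(k)-y$. Since $|\psi'-1|\le4\vv$ and
$|\psi''|\le\vv$, for $y,y'$ in the unit ball of $\mathscr B$ we have
$$\|F(k,y)-F(l,y')\|_{\mathscr B}\le C\vv\big(\|y-y'\|_{\mathscr B}+|k-l|\big).$$
For small $\vv$, the equation $y=A+\mathscr R[A-B+F(k,y)]$ therefore has a solution
$y^k$ with $\|y^k\|_{\mathscr B}\le C\vv$ and
$\|y^k-y^l\|_{\mathscr B}\le C\vv|k-l|$. The functions $Y^k=k+y^k$ have the stated
properties.

The functions $X-Y^k$ and $w-\psi(Y^k)$ have the same sign, and $A,B$ cancel when
the two equations are subtracted. So Lemma \ref{kato} gives \eqref{K} for
supersolutions. For subsolutions it gives \eqref{K} on $\{X>-4\}$. Both positive
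parts vanish on the open set $\{X\vee(-4)<-7/2\}$, and these two sets cover $Q_2$.
\end{proof}

\begin{lem}\label{DG}
For $K\ge1$ and $h\in(0,1]$ there is $\nu=\nu(K,h)>0$ such that the following holds
for $\vv_0$-flat data, $|k|\le2$ and $\rho\le1$.
\begin{enumerate}
\item[$(1)$] If $X$ is a subsolution above $-4$ with $X,w\le K$ on $Q_\rho$ and
$|\{X>Y^k\}\cap Q_\rho|\le\nu\rho^{d+2}$, then $X\le Y^{k+h}$ on $Q_{\rho/2}$.
\item[$(2)$] If $X$ is a supersolution with $X,w\ge-K$ on $Q_\rho$ and
$|\{X<Y^k\}\cap Q_\rho|\le\nu\rho^{d+2}$, then $X\ge Y^{k-h}$ on $Q_{\rho/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove (1), as (2) is symmetric. By parabolic scaling we may take $\rho=1$.
Constants may depend on $K$. Let $k_j=k+h(1-2^{-j})$, $\rho_j=(1+2^{-j})/2$ and
$S_j=\{X>Y^{k_j}\}\cap Q_{\rho_j}$. Fix $j$, and put $u=(X-Y^{k_j})^+$ and
$v=(w-\psi(Y^{k_j}))^+$. Let $\zeta$ be a standard cutoff that equals $1$ on
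$Q_{\rho_{j+1}}$ and vanishes near the parabolic boundary of $Q_{\rho_j}$. By
\eqref{K},
$$\pp_t(\zeta u)+(1-\DD)(\zeta v)\le F_0+{\rm div}\,F_1,\qquad
|F_0|+|F_1|\le C4^j1_{S_j}.$$
As in the duality estimate of \cite{PS}, we test, after mollification, with
$g=(1-\DD)^{-1}(\zeta u)\ge0$. With $M=\|g\|_\infty+\|\nabla g\|_\infty$ this gives
$$\mathop{\rm ess\,sup}_t\|g(t)\|_{H^1}^2+\int\zeta^2uv\le C4^j|S_j|\,M.$$
Since $\zeta u$ is bounded, $g$ and $\nabla g$ are uniformly $\frac12$-H\"older in
$x$. One of them is therefore of order $M$ on a ball with radius of order $M^2$, for
a set of times of positive measure. Thus
$M^{2+2d}\le C\mathop{\rm ess\,sup}_t\|g(t)\|_{H^1}^2$, and we obtain
$$\int\zeta^2uv\le C\big(4^j|S_j|\big)^{1+\frac1{2d+1}}.$$
On $S_{j+1}$ we have $u\ge h2^{-j-2}$ and $v\ge h2^{-j-3}$. Hence
$|S_{j+1}|\le Ch^{-2}64^j|S_j|^{1+1/(2d+1)}$. This implies $|S_j|\to0$ if $|S_0|$ is
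small enough.
\end{proof}

\begin{lem}\label{drop}
For every $\nu>0$ there are $\vv,\theta,\beta>0$ such that the following holds for
$\vv$-flat data. If $X$ is a subsolution above $-4$ with $X\le0$ on $Q_1$ and
$|\{X\le-2\}\cap Q_1|\ge\nu$, then $X\le-\beta$ on $Q_\theta$.
\end{lem}

\begin{proof}
Choose $\theta\le\frac18$ so that $D=Q_{1-2\theta}\cap\{t<-\theta\}$ satisfies
$|Q_1\setminus D|\le\nu/2$. Constants below may depend on $\nu$. Let
$u=(X-Y^{-1})^+$ and $v=(w-\psi(Y^{-1}))^+$. On $Q_1$ we have $u\le1+C\vv$ and
$|v-u|\le C\vv$. By Plancherel's theorem, $e=\mathscr R[(v-u)1_{Q_1}]$ satisfies
$\|e\|_{L^2}\le C\vv$. By \eqref{K}, $(\pp_t-\DD)(u-e)\le0$ in $Q_1$.

The mean value inequality for the heat equation gives $u-e\le1+C_1\vv$ on
$Q_{1-\theta}$. So $U=1+C_1\vv-u+e$ is non-negative and supercaloric there. Since
$u=0$ on $\{X\le-2\}$, we have $\int_DU\ge\nu/2-C\vv$. By the weak Harnack
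inequality for the heat equation, there is $\beta=\beta(\nu)\in(0,\frac14)$ such
that $u-e\le1-4\beta$ on $Q_{2\theta}$ for all small $\vv$.

On $\{X>Y^{-3\beta}\}\cap Q_{2\theta}$ we have $u\ge1-3\beta-C\vv$, and hence
$e\ge\beta/2$. This set therefore has measure at most $C\vv^2$. For small $\vv$,
Lemma \ref{DG}(1) yields $X\le Y^{-2\beta}\le-\beta$ on $Q_\theta$.
\end{proof}

\subsection{Continuity and growth of solutions}

In this subsection $\Psi$ is non-decreasing and satisfies \eqref{sym} for $s\ge b$,
where $b>0$. Flat data arise by the following \emph{normalization}. Given a point
$p$, a level $k>b$ and $h,\lambda>0$, let $a=\Psi'(k)$. Evaluate all functions at
$p+(\lambda^2t/a,\lambda x)$, and put
\begin{equation}\label{norm}
\begin{split}
&X_h=\frac{X-k}h,\qquad w_h=\frac{w-\Psi(k)}{ah},\qquad
\psi(s)=\frac{\Psi(k+hs)-\Psi(k)}{ah},\\
&A_h=\frac{A-A(p)}h,\qquad B_h=\frac{B-B(p)}{ah}.
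\end{split}
\end{equation}
This multiplies $\eta$ by a positive constant. If $k-4h\ge\max\{b,k/2\}$, then
$|\psi''|\le Ch/k$ on $[-4,4]$, and a subsolution above $b$ becomes a subsolution
above $-4$. The alternative in the next proof follows the scheme of Caffarelli and
Evans \cite{CE}.

\begin{prp}\label{osc}
Let $X$ be a supersolution and a subsolution above $b$ on $Q_1$, with data
$(\Psi,A,B)$. Suppose that $|X|$, $|w|$, $\|A\|_{C^\alpha}$ and $\|B\|_{C^\alpha}$
are at most $M$. For every $\delta>0$ there is $\rho_*>0$, depending only on
$\delta,d,\alpha,r,b,\Lambda,M$, such that the oscillation of $X\vee b$ on
$Q_{\rho_*}$ is at most $\delta$.
\end{prp}

\begin{proof}
Let $\rho\le1$, and suppose that $k:=\sup_{Q_\rho}X>b+\delta$, since otherwise
$X\vee b$ has oscillation at most $\delta$ on $Q_\rho$. Then $a=\Psi'(k)$ is bounded
above and below. Normalize at $p=0$, with $\lambda$ a fixed small multiple of $\rho$
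so that $Q_2$ is mapped into $Q_\rho$. For small $h\le\delta/4$ the new data are
$C(h+\rho^\alpha/h)$-flat, and $X_h\le0$.

Fix such an $h_1$ so that the data are $\vv_0$-flat for all small $\rho$. We have
$X_{h_1},w_{h_1}\ge-K$ with $K=C/h_1$. Let $\nu=\nu(K,1)$. If
$|\{X_{h_1}<Y^{-2}\}\cap Q_1|\le\nu$, then $X_{h_1}\ge-4$ on $Q_{1/2}$ by Lemma
\ref{DG}(2). So $X$ has oscillation at most $\delta$ on a cylinder of radius
comparable to $\rho$.

Otherwise $|\{X_h\le-2\}\cap Q_1|\ge\nu$ for every $h\le h_1/2$. Fix $h_2\le h_1/2$
so that, for all small $\rho$, the data are as flat as Lemma \ref{drop} requires.
That lemma gives $X\le k-\beta h_2$ on $Q_{\theta'\rho}$, for a fixed $\theta'>0$.
We repeat the argument with $\theta'\rho$ in place of $\rho$. The second alternative
can occur at most $M/(\beta h_2)+1$ times.
\end{proof}

The next estimate controls the influence of distant noise. The case $\gamma>0$ will
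be used to restart the equation from a non-zero state.

\begin{prp}\label{growth}
Let $Z\in\ZZ$, $T>0$ and $0\le\gamma<\kappa\le\min\{1,1/r\}$. Let $X$ have slow
growth and vanish for $t<0$. Suppose that, for every $R\ge1$, $X$ is a subsolution
above $bR^\gamma$ on $(-\infty,T)\times B_R$ with data $(\Psi,Z,Z)$. Then
$$X\le R^\kappa\ \text{ on }(-\infty,T)\times B_R\qquad
\text{for all }R\ge C(1+\|Z\|_n)^n,$$
where $n$ and $C$ depend only on $d,\alpha,r,b,\Lambda,\gamma,\kappa,T$.
\end{prp}

\begin{proof}
By slow growth the bound holds for all sufficiently large $R$. It is therefore
enough to deduce it for $R$ from the bound for $2R$, when $R$ is in the stated
range.

Let $k=R^\kappa/2$ and $h=\vv_1k$, where the constant $\vv_1\le\frac18$ is so small
that $|\psi''|\le\vv_0$ in \eqref{norm}. For $R\ge C$ we have
$k-4h\ge b(2R)^\gamma$. On $B_{2R}$ we have $X\le4k$, so $X_h,w_h\le K$ for a
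constant $K$. Choose $\tau<\frac14$ with $\tau|B_1|\le\nu(K,1)$. Normalize at
$p=(T,x_0)$, $x_0\in B_R$, with $\lambda^2=aT/\tau$. Then $2\lambda\le R$ for
$R\ge C$, and positive original times correspond to $t>-\tau$. Take $n\ge T$ with
$2/n\le\kappa\min\{r,\frac12\}$. Since $\alpha r\le1$,
$$\|A_h\|_{C^\alpha(Q_2)}+\|B_h\|_{C^\alpha(Q_2)}
\le C(1+\lambda)^\alpha(k^{-1}+k^{-r})R^{1/n}\|Z\|_n\le CR^{-1/n}\|Z\|_n.$$
So the data are $\vv_0$-flat in the stated range of $R$. The set $\{X_h>Y^0\}$ lies
in $\{t\ge-\tau\}$. Lemma \ref{DG}(1) gives $X_h\le Y^1\le2$ on $Q_{1/2}$. Thus
$X\le k+2h\le R^\kappa$ near $x_0$ at all times in $(0,T)$.
\end{proof}

\subsection{The linear equation}

Let $G_u$ be the kernel of $P_u={\rm e}^{u\DD}$, and put $W_t=0$ for $t<0$.
Duhamel's formula and an integration by parts in time give
\begin{equation}\label{Z}
Z(t,x)=\int_0^\infty(W_{t-u}-W_t)\big(\DD G_u(x-\cdot)\big)\,\d u.
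\end{equation}

\begin{lem}\label{lin}
Let \eqref{mom} hold for some $q\in(1,2]$ with $d':=2d(1-1/q)<4H$, and let
$\alpha<2H-d'/2$. Then $Z\in\ZZ$ a.s., and all moments of $\|Z\|_n$ are bounded in
terms of $d,q,\alpha,n$ and the constants in \eqref{mom}. Under {\bf(A2)} with
$d<4H$, the field $Z^N$ associated with $W^N$ converges in law, locally uniformly,
to the field $Z^*$ associated with $W^*$.
\end{lem}

\begin{proof}
For $t\le n$, the integrand in \eqref{Z} has $L^m(\P)$-norm at most
$C(u\wedge n)^Hu^{-1-d'/4}$. For an increment in $x$ this bound gains the factor
$1\wedge(|x-x'|/\sqrt u)$. For an increment in $t$, $u\wedge n$ may be replaced by
$u\wedge|t-t'|$. After integration in $u$, Kolmogorov's criterion bounds all moments
of the $C^\alpha$ norm on $(-\infty,n]\times(x+B_1)$, uniformly in $x$. Summing a
high moment over a cover by unit balls bounds the moments of $\|Z\|_n$.

The process $W^N$ satisfies \eqref{mom} with the same constants as $W$. Hence
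$(Z^N)$ is tight, and Riemann sums approximate \eqref{Z} in $L^2(\P)$ uniformly in
$N$. So {\bf(A2)} identifies the limit.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Stability and construction of solutions}

\begin{prp}\label{stab}
Let $\Psi_n,\Psi$ satisfy {\bf(A1)} with the same $r$ and with thresholds
$s_n\to s_0$. Suppose that $\Psi_n\to\Psi$ at the continuity points of $\Psi$, and
that for each $b>s_0$ the bounds \eqref{sym} hold for $\Psi_n$, $n$ large, with a
common $\Lambda$. Let $Z_n$ be bounded in $\ZZ$ and converge locally uniformly to
$Z$. If $X_n$ are reflected (free) solutions for $(\Psi_n,Z_n)$, then along a
subsequence $\hat X_n\to\hat X$ locally uniformly, where $X$ is a reflected (free)
solution for $(\Psi,Z)$.
\end{prp}

\begin{proof}
Apply Proposition \ref{growth} with $\gamma=0$ to $X_n$, and also to $-X_n$ in the
free case. It shows that $X_n$ and $w_n$ have slow growth, uniformly in $n$. Along a
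subsequence they converge weakly$^*$ in $L^\infty_{loc}$ to some $X$ and $w$ of slow
growth. Then $\eta_n\to\eta$ in distributions, so the measures $\eta_n$ are locally
bounded.

Proposition \ref{osc} applies for every $b>s_0$. Hence $(\hat X_n)$ is locally
equicontinuous, and we may assume that it converges locally uniformly to some $g$.
On $\{g\ne0\}$ the functions $X_n$ converge locally uniformly, and on $\{g=0\}$ we
have $|X|\le s_0$. So $g=\hat X$. Each compact subset of $\{g>0\}$ is $\eta_n$-null
for large $n$, which gives $\int\hat X\,\d\eta=0$.

It remains to show that $w\in\Psi(X)$, for which we use compensated compactness
\cite{T}. For $\zeta\in C_c^\infty(\R^{1+d})$ let $u_n=\zeta(X_n-Z_n-X+Z)$,
$v_n=\zeta(w_n-Z_n-w+Z)$ and
$$e_n=(1+\pp_t-\DD)^{-1}\big[\pp_tu_n+(1-\DD)v_n\big].$$
By the parabolic Calder\'on--Zygmund estimate, $(e_n)$ is bounded in $L^4$. The
bracket equals $\zeta(\eta_n-\eta)+F_{0,n}+{\rm div}F_{1,n}$, where the $F_{i,n}$
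are uniformly bounded with a common compact support. As ${\rm e}^{-t}G_t$ and its
gradient are integrable, $(e_n)$ is relatively compact in $L^1$. It tends to zero
weakly, and therefore in $L^2$. The identity
$\pp_t(u_n-e_n)=-(1-\DD)(v_n-e_n)$ and Plancherel's theorem give
$\int(u_n-e_n)(v_n-e_n)=0$. Thus $\int u_nv_n\to0$, so that
$X_nw_n\rightharpoonup Xw$.

For a continuity point $s$ of $\Psi$, the inequality $(X_n-s)(w_n-\Psi_n(s))\ge0$
now passes to the limit. Using a countable dense set of such $s$, we conclude that
$w\in\Psi(X)$ a.e.
\end{proof}

\begin{prp}\label{exist}
Assume {\bf(A1)}. For every $Z\in\ZZ$ there exist a reflected solution and a free
solution. If $s_0=0$ and $Z$ is static, there is a reflected solution that is
non-decreasing in $t$.
\end{prp}

\begin{proof}
Mollify $\Psi$ at scale $1/n$, translate the argument by at most $1/n$ so that the
result vanishes at $0$, and add $\frac1n\arctan s$. This gives smooth $\Psi_n$ with
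$\Psi_n'>0$ that satisfy the hypotheses of Proposition \ref{stab}, with
$s_n=s_0+1/n$. Cutting off and mollifying $Z$ gives smooth compactly supported
$Z_n\to Z$, bounded in $\ZZ$. Let $\xi_n=(\pp_t-\DD)Z_n$.

Choose a smooth bounded $g\ge0$ with $g(0)=1$ and $g=0$ on $[1,\infty)$. The problem
\begin{equation}\label{pen}
\pp_tX_n=\DD\Psi_n(X_n)+\xi_n+\|\xi_n\|_\infty\,g(nX_n),\qquad X_n(0)=0,
\end{equation}
has a classical solution that is bounded on bounded time intervals
\cite[Ch.\ V, \S8]{LSU}. It is non-negative by the maximum principle, so it is a
reflected solution with threshold $s_n$. Without the last term in \eqref{pen} we
obtain a free solution. Proposition \ref{stab} now gives existence.

If $Z$ is static, then $(\pp_t-\DD)Z=f-\DD h$ for $t>0$, where $f=Z(1,\cdot)$ and
$h=\int_0^1Z\,\d t$. In this case we cut off and mollify $f$ and $h$ instead, and
take $\xi_n=f_n-\DD h_n$. The functions $Z_n=\int_0^tP_sf_n\,\d s+h_n-P_th_n$ are
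bounded in $\ZZ$ and converge to $Z$. Now \eqref{pen} is autonomous and
$X_n(s)\ge X_n(0)$. So $X_n(t+s)\ge X_n(t)$ by the classical comparison principle.
\end{proof}

\subsection{Uniqueness for the free equation and for static noise}

\begin{prp}\label{ustat}
Assume {\bf(A1)}, with $s_0=0$ and $\Psi$ continuous. Then the free solution is
unique. If $Z$ is static, the reflected solution is unique.
\end{prp}

\begin{proof}
The free case follows from Lemma \ref{kato} and Theorem \ref{comp}. In the reflected
case, let $\tilde X$ be the non-decreasing solution from Proposition \ref{exist},
and let $X$ be any solution. The function $\Theta=\Psi^{-1}$ is locally absolutely
continuous. For $\delta\in\R$ put $X_\delta=\Theta(\tilde w+\delta)$ and
$e_\delta=\pp_t(X_\delta-\tilde X)$. Then
$$\pp_t(X-X_\delta)-\DD(w-\Psi(X_\delta))=\eta-\tilde\eta-e_\delta.$$
Since $\tilde w$ is continuous and non-decreasing in $t$, $e_\delta$ is a measure.
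If $\tilde w\le M$ on $[0,T]\times B_R$, then
$$|e_\delta|([0,T]\times B_R)\le|B_R|\int_0^M|\Theta'(s+\delta)-\Theta'(s)|\,\d s
\to0,\qquad\delta\to0.$$

Let $\delta>0$. On $\{X>0\}$ we have $\eta=0$, and Lemma \ref{kato} gives
$$\pp_t(X-X_\delta)^+\le\DD(w-\tilde w-\delta)^++|e_\delta|.$$
Both positive parts vanish near $\{X=0\}$, so this holds on $\R^{1+d}$. Letting
$\delta\to0$ and using Theorem \ref{comp}, we get $X\le\tilde X$. Likewise
$(X_{-\delta}-X)^+$ vanishes near $\{\tilde X=0\}$, and the same argument gives
$\tilde X\le X$.
\end{proof}

\subsection{Uniqueness for space-time white noise}

In this subsection $d=1$, $\Psi=\Psi_*$, and $\xi=\pp_tW^*$ is white noise on
$\{t>0\}$ with completed filtration $(\mathscr F_t)$. Thus $\chi=1/(r+1)$ and
$z=1+2\chi$. Put $r_*=\min\{r,1\}$, and fix $\gamma$ with
$\chi<\gamma<\min\{1,1/r\}$. For a point $p$ and $\rho>0$, the \emph{zoom}
$$X^{p,\rho}(t,x)=\rho^{-\chi}X\big(p+(\rho^zt,\rho x)\big)$$
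solves the same equation, driven by the white noise
$\xi^{p,\rho}=\rho^{(z+1)/2}\xi(p+(\rho^zt,\rho x))$. We first reduce the problem to
two ordered adapted solutions.

\begin{lem}\label{extr}
For every $Z\in\ZZ$ there are a smallest reflected solution $\underline X$ and a
largest one $\bar X$. For $Z=Z^*$ both are adapted.
\end{lem}

\begin{proof}
Let $X$ be any reflected solution. For $\delta>0$, let $X^\delta-\delta$ be a
reflected solution for the nonlinearity $\Psi(s+\delta)-\Psi(\delta)$, $s\ge0$, with
threshold $0$. Then $X^\delta\ge\delta$ is a supersolution for $(\Psi,Z,Z)$, and
$(X-X^\delta)^+$ vanishes near $\{X=0\}$. Lemma \ref{kato} and Theorem \ref{comp}
give $X\le X^\delta$. By Proposition \ref{stab}, $X^\delta$ has a limit point
$\bar X$ as $\delta\to0$ that is a reflected solution. It is the largest one.

Next let $g$ be smooth and bounded, positive on $(-\infty,0)$ and zero on
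$[0,\infty)$. For each $J>0$ there is a continuous $X_J$ of slow growth, vanishing
for $t\le0$, with
$$\pp_t(X_J-Z)-\DD(\Psi(X_J)-Z)=Jg(X_J).$$
Indeed, replace the last term of \eqref{pen} by $Jg(X_n)$. The resulting $X_n$ are
free solutions for $Z_n+J(\pp_t-\DD)^{-1}g(X_n)$, so Proposition \ref{stab} applies.

By Lemma \ref{kato}, $\pp_t(X_J-X)^+-\DD(\Psi(X_J)-w)^+$ is a measure bounded above
by $Jg(X_J)$. It vanishes on the open set $\{X_J<0\}$, and so it is non-positive.
Hence $X_J\le X$ by Theorem \ref{comp}. Similarly, $X_J$ dominates the free solution.
It follows that $Jg(X_J)$ is bounded in $L^1_{loc}$, so $X_J^-\to0$ in $L^1_{loc}$
as $J\to\infty$. By Proposition \ref{osc}, $X_J^+$ has a locally uniform limit point
$\underline X$. This is a reflected solution, and it is the smallest one.

These comparisons also hold up to time $T$ for two noises that agree up to time $T$.
So $\underline X$ and $\bar X$ on $\{t\le T\}$ depend only on $Z$ on $\{t\le T\}$. By
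Proposition \ref{stab}, their values are semicontinuous functions of $Z$ on bounded
subsets of $\ZZ$. This proves adaptedness.
\end{proof}

The next lemma says that, around \emph{every} contact point, $\bar X$ has its
natural size at half of the scales.

\begin{lem}\label{good}
There are deterministic $\theta\in(0,1)$ and $L>0$ with the following property. Let
$\Gamma_j$ be the closed set of points $p$ such that
$\bar X^{p,\theta^j}\le L\<x\>^\gamma$ on $[-2,0]\times\R$. Almost surely, every
zero $p$ of $\bar X$ satisfies
$$\liminf_{n\to\infty}\frac1n\#\{1\le j\le n:p\in\Gamma_j\}\ge\frac12.$$
\end{lem}

\begin{proof}
(a) \emph{The equation without noise.} Let $X\in C(\overline{Q_1})$ solve
$\pp_tX=\DD\Psi(X)$, with $0\le X\le1$ and $X(0,0)=0$. We claim that
\begin{equation}\label{van}
X(t,x)\le C\big(|x|^{1/r}+|t|^{1/(r+1)}\big).
\end{equation}
Let $X_\vv$ be the positive classical solution with parabolic boundary values
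$X+\vv$. Lemma \ref{kato} for $|X_\vv-X|$, tested with $1-x^2$, shows that
$X_\vv\to X$ in $L^1_{loc}$. We use Bernstein's method as in \cite{A}. Fix
$q\in((r-1)^+,r)$, and put $\sigma=(r-1)/q<1$, $\beta=r/q-1>0$, $f=X_\vv^q$ and
$g=f_x$. Then
$$(cr)^{-1}g_t=f^\sigma g_{xx}+(\sigma+2\beta)f^{\sigma-1}gg_x
-\beta(1-\sigma)f^{\sigma-2}g^3.$$
Let $\zeta$ be a cutoff that equals $1$ on $Q_{1/2}$ and vanishes near the parabolic
boundary of $Q_1$. At a positive maximum of $\zeta|g|$ the equation gives
$$\beta(1-\sigma)(\zeta g)^2\le C\big(f^{2-\sigma}+f^2+f\zeta|g|\big).$$
Hence $|g|\le C$ on $Q_{1/2}$. Since $q<r$, also $|\pp_x\Psi(X)|\le C$ there.

Suppose that $\ell=|x|+|t|^{r/(r+1)}$ is small. A smooth average of $X$ over
$B_\ell$ is at most $C\ell^{1/r}$ at time $0$, and its time derivative is bounded by
$C/\ell$. So it is at most $C\ell^{1/r}$ at time $t$. The Lipschitz bound then gives
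$\Psi(X(t,x))\le C\ell$, which proves \eqref{van}.

(b) \emph{One step.} For $K\ge1$ let $(a,b)=(K^{1-r},1)$ if $r\ge1$, and
$(a,b)=(1,K^{(r-1)/2})$ if $r<1$. The cylinders $Q^K=(-4a,0)\times B_{2b}$ lie in
$Q_2$ and decrease in $K$. We claim that for every sufficiently small $\theta$ there
is $\vv_1>0$ with the following property. Suppose that $\bar X(p)=0$, $K\ge2$, and
$\xi^{p,\rho}=(\pp_t-\DD)Z'$ on $Q_2$ with $\|Z'\|_{C^\alpha(Q_2)}\le\vv_1K^{r_*}$.
Then
\begin{equation}\label{step}
\bar X^{p,\rho}\le K\text{ on }Q^K\quad\Longrightarrow\quad
\bar X^{p,\theta\rho}\le K/2\text{ on }Q^{K/2}.
\end{equation}

To see this, put $X=\bar X^{p,\rho}(at,bx)/K$. It takes values in $[0,1]$ on $Q_2$.
It is a supersolution, and a subsolution above every positive level, for $\Psi$ and
$A=Z'(at,bx)/K$, $B=Z'(at,bx)/K^r$. Both $A$ and $B$ have norm at most $\vv_1$. It
suffices to show that $X^{0,\theta}\le\frac12$ on $Q_R$, where $R=2^{1+|r-1|/2}$.

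By Proposition \ref{osc}, any sequence of such functions with $\vv_1\to0$ has a
subsequence converging uniformly on $\overline{Q_1}$. For the limit, the measure
$\eta\ge0$ vanishes on $\{X>0\}$. Lemma \ref{kato} applied to $(X-k)^+$, with
$k\downarrow0$, gives $\eta\le0$. So the limit satisfies \eqref{van}, and on $Q_R$
$$X^{0,\theta}\le C\big(\theta^{1/r-\chi}+\theta^{(z-1)\chi}\big)\le\tfrac14$$
for small $\theta$. This proves the claim. We fix $\theta$ so small that, in
addition,
\begin{equation}\label{theta}
2\theta^{-\chi}\le\big(2^{-|r-1|}\theta^{-1}\big)^\gamma.
\end{equation}

(c) \emph{The noise across scales.} Let $D=(-5,1)\times B_3$ and
$$\Xi_j(p)=\big\|(\pp_t-\DD)^{-1}(1_D\,\xi^{p,\theta^j})\big\|_{C^\alpha(D)}.$$
By Lemma \ref{lin}, $\E\,\Xi_j(p)\le C$. We estimate these seminorms on a function
$h\in L^2(\R^2)$ in place of $\xi$. Choose $q<2$ with $\alpha<2-3/q$, so that
$(\pp_t-\DD)^{-1}$ maps $L^q(D)$ into $C^\alpha(D)$. Let $D_i$ be the copy of $D$ at
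scale $\theta^i$ around $p$. Zooming is an isometry of $L^2$, so H\"older's
inequality gives, for some $\vartheta<1$,
$$\sum_{j=0}^n\|h^{p,\theta^j}\|_{L^q(D)}
\le C\sum_{j=0}^n\sum_{i\ge j}\vartheta^{i-j}\|h\|_{L^2(D_i\setminus D_{i+1})}
\le C\sqrt n\,\|h\|_{L^2}.$$
By Gaussian concentration \cite[Ch.\ 4]{Bo},
$$\P\Big(\sum_{j=0}^n\Xi_j(p)>(C+\lambda)n\Big)\le{\rm e}^{-\lambda^2n/C}.$$
The grid $\theta^{nz}\Z\times\theta^n\Z$ has at most ${\rm e}^{Cn}$ points in
$[-n,n]^2$. By the Borel--Cantelli lemma there is a deterministic $C_1$ such that,
a.s.\ for all large $n$, the sum is at most $C_1n$ at all these points.

(d) \emph{Iteration.} Let $\bar X(p)=0$, let $n$ be large, and let $p'$ be the grid
point nearest to $p$. For $0\le j\le n$, the noise $\xi^{p,\theta^j}$ equals
$(\pp_t-\DD)Z'$ on $Q_2$ with $\|Z'\|_{C^\alpha(Q_2)}\le\Xi_j:=\Xi_j(p')$. By slow
growth there is a random $K_*\ge2$, independent of $n$, with
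$\bar X^{p,\rho}\le K_*$ on $Q_2$ for all $\rho\ge1$. Put $K_j=K_*$ for $j<0$, and
$$K_0=K_*\vee(\Xi_0/\vv_1)^{1/r_*},\qquad
K_j=2\vee\tfrac12K_{j-1}\vee(\Xi_j/\vv_1)^{1/r_*},\quad1\le j\le n.$$
By \eqref{step}, $\bar X^{p,\theta^j}\le K_j$ on $Q^{K_j}$ for all $j\le n$. Summing
the inequalities $K_j^{r_*}\le2^{-r_*}K_{j-1}^{r_*}+2+\Xi_j/\vv_1$ gives
$\sum_{j=1}^nK_j^{r_*}\le C(K_*+n)$. So there is a deterministic $K$ such that, for
large $n$, $K_j\le K$ for at least half of the indices $1\le j\le n$.

For such a $j$ and all $i\ge0$ we have $K_{j-i}\le2^iK$. With
$R_i=(2^iK)^{-|r-1|}\theta^{-i}$, and since $z>1$, it follows that
$$\bar X^{p,\theta^j}\le K(2\theta^{-\chi})^i\quad\text{on }(-R_i,0)\times B_{R_i}.$$
By \eqref{theta}, $R_i$ grows geometrically and the right-hand side is at most
$CR_i^\gamma$. Hence $p\in\Gamma_j$ for a deterministic $L$.
\end{proof}

From now on put
$$u=\bar X-\underline X\ge0,\qquad v=\Psi(\bar X)-\Psi(\underline X),\qquad
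\mu=\pp_tu-\DD v=\bar\eta-\underline\eta.$$
In the Jordan decomposition $\mu=\mu^+-\mu^-$, the first part creates the difference
$u$ and the second destroys it. Since $u$ and $\bar X-Z$ are continuous, neither
$|\mu|$ nor $\bar\eta$ charges a time slice. By Proposition \ref{growth} and Lemma
\ref{lin}, their masses on compact sets are integrable.

\begin{lem}\label{push}
For every $\delta\in(0,1]$ there is $\pi_\delta>0$ such that the following holds for
every bounded stopping time $\sigma$. Let $S=(\sigma,\sigma+1)\times B_3$. On the
event that $\bar X(\sigma,x)\le2L\<x\>^\gamma$ for all $x$,
$$\P\Big(\bar\eta(S)\ge1,\ \ \mu^-(S)\ge\int_{B_2}u(\sigma,x)\,\d x-\frac\delta2\
\Big|\ \mathscr F_\sigma\Big)\ge\pi_\delta.$$
\end{lem}

\begin{proof}
Shift time so that $\sigma=0$. The future noise is independent of
$\mathscr F_\sigma$. Write it as $(\pp_t-\DD)Z'-J1_S$ with $Z'\in\ZZ$, where $J\ge1$
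is a constant to be chosen. Let $n$ be given by Proposition \ref{growth} for $T=1$
and $\kappa=\min\{1,1/r\}$. For all $J$ and $\vv\in(0,1]$, the event
$\{\|Z'\|_n\le\vv\}$ has positive probability. Indeed, by Lemma \ref{lin} with a
larger $\alpha$, the law of $Z^*$ is a centred Gaussian measure on a separable space
for $\|\cdot\|_n$. It therefore charges every ball around zero, and the
Cameron--Martin theorem applies. We work on this event.

The function $\bar X1_{\{t>0\}}$ is a subsolution above $4LR^\gamma$ on
$(-\infty,1)\times B_R$, with data $(\Psi,Z',Z')$. Proposition \ref{growth} gives
$\bar X\le C$ on $S$. Here and below $C$ does not depend on $J$, $\vv$ or $\delta$.
Fix $\zeta\in C_c^\infty(B_3)$ with $1_{B_2}\le\zeta\le1$. Testing the equation with
$\zeta$ gives $\bar\eta(S)\ge4J-C$.

If $\vv$ is small in terms of $\delta$, then Lemma \ref{levels} and \eqref{norm}
provide a continuous solution of $\pp_t(Y-Z')=\DD(\Psi(Y)-Z')$ on $S$ with
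$0<Y\le\delta/24$. By Lemma \ref{kato},
$\pp_t(\bar X-Y)^+-\DD(\Psi(\bar X)-\Psi(Y))^+$ is a non-positive measure on $S$. On
the open set $\{\bar X>Y\}$ it has density $-J$. Testing with $\zeta$, we get
$J\int_S\zeta1_{\{\bar X>Y\}}\le C$. So there is a time $t\le J^{-1/2}$ with
$$\int\zeta u(t)\,\d x\le\int\zeta\bar X(t)\,\d x\le\frac\delta4+CJ^{-1/2}.$$
Consequently
$$\mu^-(S)\ge-\int_{(0,t)\times\R}\zeta\,\d\mu
\ge\int_{B_2}u(0)\,\d x-\frac\delta4-CJ^{-1/2}.$$
It remains to take $J$ large.
\end{proof}

\begin{prp}\label{uwhite}
Almost surely $\underline X=\bar X$.
\end{prp}

\begin{proof}
By Theorem \ref{comp} it suffices to prove that $\mu^+=0$. Fix $\delta\in(0,1]$.
Constants $C$ do not depend on $\delta$ or $j$, and constants $C_\delta$ do not
depend on $j$.

Zoom by $\theta^j$ around the origin, keeping the same notation. Consider a cell
$I=(i,i+1]\times(l,l+1]$ with integers $i\ge2$ and $l$, and let
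$I^*=(i-1,i+2)\times(l+B_3)$. For $\delta'\in\{0,\delta\}$, let $\sigma_{\delta'}$
be the first time $t\in[i-1,i+1]$ at which
\begin{equation}\label{stop}
\bar X(t,x)\le2L\<x-l\>^\gamma\ \text{ for all }x,\qquad
\int_{l+B_2}u(t)\,\d x\ge\delta'.
\end{equation}
We put $\sigma_{\delta'}=\infty$ if there is no such time. These are stopping times.

Suppose that $\bar I$ meets $\Gamma_j$, and let $t_*$ be the latest time of a point
of $\bar I\cap\Gamma_j$. The first inequality in \eqref{stop} then holds throughout
$[i-1,t_*]$. In particular $u\le C$ and $v\le Cu^{r_*}$ on
$[i-1,t_*]\times(l+B_2)$. Let $0\le\zeta\le1$ be a smooth cutoff that equals $1$ on
$I$ and is supported in $\{t>i-1,\ |x-l|<2\}$. Then
\begin{align*}
\mu^+(I\cap\Gamma_j)&\le\int_{\{t\le t_*\}}\zeta\,\d\mu+\mu^-(I^*)\\
&=\int(\zeta u)(t_*)\,\d x-\int_{\{t\le t_*\}}(u\,\pp_t\zeta+v\DD\zeta)+\mu^-(I^*).
\end{align*}
Therefore, in all cases,
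$$\mu^+(I\cap\Gamma_j)\le C\delta^{r_*}1_{\{\sigma_0<\infty\}}
+C1_{\{\sigma_\delta<\infty\}}+\mu^-(I^*).$$
By Lemma \ref{push}, translated by $l$, for $E\in\mathscr F_{i-1}$ we have
$$\pi_1\P(E,\sigma_0<\infty)\le\E[1_E\bar\eta(I^*)],\qquad
\tfrac\delta2\pi_\delta\P(E,\sigma_\delta<\infty)\le\E[1_E\mu^-(I^*)].$$
Hence
$$\E[1_E\mu^+(I\cap\Gamma_j)]
\le\E\big[1_E(C\delta^{r_*}\bar\eta+C_\delta\mu^-)(I^*)\big].$$
Both sides scale in the same way, so this also holds in the original units.

Now let $s\ge0$ and $E\in\mathscr F_s$. Let $U\subset\{t>s\}$ be bounded and open,
and let $V\subset U$ be compact. For large $j$ we sum over the cells that meet $V$,
using that the sets $I^*$ lie in $U$ and have bounded overlap. This gives
$$\E[1_E\mu^+(V\cap\Gamma_j)]
\le\E\big[1_E(C\delta^{r_*}\bar\eta+C_\delta\mu^-)(U)\big].$$
The measure $\mu^+\le\bar\eta$ is carried by the zeros of $\bar X$. We average over
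$j\le n$, use Lemma \ref{good} and Fatou's lemma, and let $V\uparrow U$. With
$\lambda=2C\delta^{r_*}\bar\eta+2C_\delta\mu^-$ we obtain
$$\E[1_E\mu^+(U)]\le\E[1_E\lambda(U)].$$

For $0\le\phi\in C_c(\R)$, the process
$t\mapsto\int_{(0,t]\times\R}\phi\,\d(\lambda-\mu^+)$ is therefore a submartingale.
It is continuous and of finite variation, so it is non-decreasing. Thus
$\mu^+\le\lambda$ a.s. Since $\mu^+$ and $\mu^-$ are mutually singular, it follows
that $\mu^+\le2C\delta^{r_*}\bar\eta$. Letting $\delta\to0$ gives $\mu^+=0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The arguments below apply to both the reflected and the free equation.

\paragraph{(a) Existence and uniqueness.} Part (1) consists of Propositions
\ref{exist} and \ref{ustat}. If $d<4H$, then $Z^*\in\ZZ$ a.s.\ by Lemma \ref{lin}.
For $H=1$ it is static, and for $H=\frac12$ we have $d=1$. So Propositions
\ref{ustat} and \ref{uwhite} give the uniqueness in part (2). By Proposition
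\ref{stab}, $X^*$ is a measurable function of $Z^*$.

\paragraph{(b) Properties of the limit.} Let $X$ be a solution for $(\Psi,W)$. Since
$z+(r-1)\chi=2$, the function $X^N=N^{-\chi}X(N^zt,Nx)$ is a solution for the noise
$W^N$ and the nonlinearity
$$\Psi_N(s)=N^{-r\chi}\Psi(N^\chi s),$$
with threshold $N^{-\chi}s_0$. This rescaling fixes $\Psi_*$ and the law of $W^*$.
By uniqueness, $X^*$ is self-similar. For the same reason the map $W^*\mapsto X^*$
commutes with spatial translations, so $X^*$ is stationary and mixing in $x$.

The event that $X^*(t,\cdot)$ is constant thus has probability $0$ or $1$, the same
for all $t>0$. If the probability were $1$, then $X^*$ would depend only on $t$.
Integrating the equation in time would then show that $W_1^*$ is a signed Radon
measure, which is false for white noise. This proves part (2).

\paragraph{(c) Convergence.} By {\bf(A1)}, $\Psi_N\to\Psi_*$ pointwise. For each
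$b>0$, the bounds \eqref{sym} hold for $\Psi_N$ with a common $\Lambda$ as soon as
$N^\chi b\ge s_0+1$. So Proposition \ref{stab} applies along any sequence
$N\to\infty$.

Given $\vv>0$, Lemma \ref{lin} provides a set
$\mathscr K=\{Z\in\ZZ:\|Z\|_n\le M_n\text{ for all }n\}$ with
$\P(Z^N\in\mathscr K)\ge1-\vv$ for all $N$. This set is compact for locally uniform
convergence. Let $\mathscr G_N$ be the set of pairs $(\hat X,Z)$ with
$Z\in\mathscr K$ and $X$ a solution for $(\Psi_N,Z)$. Define $\mathscr G_*$ in the
same way with $\Psi_*$. By Proposition \ref{stab}, $\mathscr G_*$ is compact, and
each of its neighbourhoods contains $\mathscr G_N$ for large $N$.

Hence $(\hat X^N,Z^N)$ is tight along every sequence $N\to\infty$. Under any limit
law, the first component is a.s.\ a solution for $\Psi_*$ driven by the second, and
the second has the law of $Z^*$. By (a), the limit law is that of $(X^*,Z^*)$.

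Proposition \ref{growth} and Lemma \ref{lin} bound all moments of the supremum of
$|\hat X^N|$ over a compact set, uniformly for large $N$. Taking $N=t^{1/z}$, we
obtain \eqref{FV} with
$$a_m=\E|X^*(1,0)|^m,\qquad F(y)={\rm Cov}\big(X^*(1,0),X^*(1,y)\big).$$
The stated properties of $a_m$ and $F$ follow from (b). This proves part (3).

\paragraph{(d) Dimensions $d\ge4H$.} Choose $q\in(1,2)$ so that $d'=2d(1-1/q)$ is
slightly smaller than $4H$. Define $\chi',z'$ by \eqref{exp} with $d'$ in place of
$d$, and define $W^N$ and $X^N$ using $\chi',z'$. Since $\chi'+d=Hz'+d/q$, the
process $W^N$ satisfies \eqref{mom} for this $q$, uniformly in $N$. Lemma \ref{lin}
and Proposition \ref{growth} give $\E|\hat X(t,0)|^m\le Ct^{m\chi'/z'}$ for large
$t$. As $d'\uparrow4H$ we have $\chi'/z'\to0$, which proves part (4).\qed

\end{document}
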